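\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}

\title[Enlarging ladders]{Enlarging ladders and the failure of countable metacompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Carvalho, Inamdar and Rinot used Shelah's revised GCH theorem and diamond on ladder systems to obtain, in ZFC,
ladder systems over $\cf(\beth_{\omega+1})$ whose spaces are not countably metacompact.
We give a short proof of their theorem that needs only Fodor's lemma and the splitting of a stationary set.
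The proof produces such a system with ladders of order type $\mu$ over $\kappa$, for all regular cardinals $\aleph_2\le\mu<\kappa$.
In particular, there is a ZFC example over $\aleph_3$.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $\mu<\kappa$ are infinite regular cardinals, and $E^\kappa_\mu$ is the set of ordinals below $\kappa$ of cofinality $\mu$.
Let $S\s\kappa$ be a stationary set of limit ordinals.
By choosing a cofinal set $A_\delta\s\delta$ for each $\delta\in S$, one obtains a \emph{ladder system} $\vec L=\langle A_\delta\mid\delta\in S\rangle$.
We call it \emph{$\mu$-bounded} if no $A_\delta$ has order type greater than $\mu$.
Its space $X_{\vec L}$ is the set $(\kappa\times\{0\})\cup(S\times\{1\})$, topologised so that each $(\alpha,0)$ is isolated and the sets
$$\{(\delta,1)\}\cup((A_\delta\setminus\epsilon)\times\{0\})\qquad(\epsilon<\delta)$$
form a neighbourhood base at $(\delta,1)$.

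Recall that a space is \emph{countably metacompact} if, whenever $D_0\supseteq D_1\supseteq\cdots$ are closed sets with no common point,
there are open sets $U_0\supseteq U_1\supseteq\cdots$ with no common point such that $U_n\supseteq D_n$ for every $n$.
Under Martin's axiom for $\aleph_1$, every $\omega$-bounded ladder system over $\omega_1$ has a countably metacompact space (see \cite{BEGPS} and \cite[\S5]{LS}).
Leiderman and Szeptycki \cite[Problem~5.11]{LS} asked whether $\zfc$ alone provides a ladder system, over any cardinal, for which this property fails.
The problem was solved by the main theorem of \cite{CIR}.

\begin{mainthm}[Carvalho, Inamdar and Rinot]\label{thma}
Let $\kappa:=\cf(\beth_{\omega+1})$. For all sufficiently large regular $\mu<\beth_\omega$,
some $\mu$-bounded ladder system over $E^\kappa_\mu$ has a space that is not countably metacompact.
\end{mainthm}

The proof in \cite{CIR} establishes and then applies Shelah's diamond on ladder systems \cite{Sh775}.
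It relies on the revised GCH theorem \cite{Sh460}, the approachability ideal, a colouring theorem for $\lambda\times2^\lambda$, and a weak diamond argument.
A recent preprint of Shelah \cite[Theorem~0.4]{Sh1268} offers another route, through a black box at $\cf(2^\lambda)$ that allows more values of $\mu$.
Both routes guess the values of an arbitrary function along a ladder, and both use cardinal arithmetic to do so.

The purpose of this paper is to prove Theorem~\ref{thma} with no guessing principle and no cardinal arithmetic. What we obtain is more general.

\begin{mainthm}\label{thmb}
For all regular cardinals $\aleph_2\le\mu<\kappa$, there is a $\mu$-bounded ladder system $\vec L$ over $E^\kappa_\mu$
such that $X_{\vec L}$ is Hausdorff and regular, but not countably metacompact.
\end{mainthm}

Since $\cf(\beth_{\omega+1})>\beth_\omega$ by K\"onig's lemma, Theorem~\ref{thmb} implies Theorem~\ref{thma}, with $\aleph_2$ as an explicit lower bound for $\mu$.
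It also solves the problem of Leiderman and Szeptycki at $\kappa=\aleph_3$.
For a $\zfc$ failure of countable metacompactness at a small cardinal in a different class of spaces, see the Dowker $P$-space of size $\aleph_2$ of Carvalho and Rodrigues \cite{CR}.

The starting point is that Theorem~\ref{thma} does not require the failure to occur at stationarily many points of $\kappa$, so we are free to work at $\mu^+$.
We do not recover the diamond principle of \cite{Sh775}, nor the $\omega$-bounded examples that \cite{CIR} obtains from additional hypotheses.

Our argument combines three known devices.
Enlarging the ladders in $\omega$ rounds, and finishing by well-foundedness, comes from Shelah's club guessing on $E^{\mu^+}_\mu$ (see \cite[\S3]{Sh572} and the exposition \cite{SS}).
Turning the answer to one colouring into the next colouring goes back to Devlin and Shelah \cite{DS}.
The step from $\delta$ to $\min(A_\delta\setminus\gamma)$ is that of Todor\v{c}evi\'c's walks \cite{To}.
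The closest earlier result that we know of is Shelah's theorem that, under CH, no ladder system of clubs over $E^{\omega_2}_{\omega_1}$ has the uniformization property \cite[Appendix, \S3]{ShPIF}.
In comparison, we get to choose the ladders, but our colourings must be constant on each of them.

\subsection{Organisation of this paper}
Section~\ref{sec2} contains the combinatorial theorem.
In Section~\ref{sec3} we deduce Theorem~\ref{thmb}, and hence Theorem~\ref{thma}, and then add a corollary covering $\mu=\aleph_1$.

\subsection{Notation and conventions}
A set $K\s\beta$ is \emph{cofinal} in $\beta$ if it meets $[\gamma,\beta)$ for every $\gamma<\beta$.
Thus $\{\alpha\}$ is cofinal in $\alpha+1$, and $\emptyset$ is cofinal in $0$.
An ordinal-valued map $k$ is \emph{regressive} if $k(\delta)<\delta$ throughout its domain.
We use two textbook facts about a stationary subset $S$ of a regular uncountable $\kappa$ \cite[Theorems 8.7 and~8.10]{Jech}:
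every regressive map on $S$ is constant on a stationary set (Fodor's lemma),
and $S$ can be partitioned into $\kappa$ many stationary sets, hence also into $\aleph_1$ many.

\section{Colourings of ladder systems}\label{sec2}

\subsection{Motivation}
Give each ladder a colour, and let an opponent delete an initial segment of each ladder.
We would like some point to remain on ladders of many colours.

\begin{defn}
Let $\vec L=\langle A_\delta\mid\delta\in S\rangle$ be a ladder system, let $g$ be a function defined at least on $S$, and let $k$ be a regressive map on $S$.
The \emph{$g$-colours seen at $\alpha$ modulo $k$} are the elements of
$$\{g(\delta)\mid \delta\in S,\ \alpha\in A_\delta\setminus k(\delta)\}.$$
\end{defn}

Suppose that each of $\aleph_1$ many colours is used stationarily often below $\mu^+$.
By Fodor's lemma, a single $\gamma$ lies in intervals $[k(\delta),\delta)$ of every colour.
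A thin ladder $A_\delta$ will usually miss $\gamma$, so we try to carry the colour of $\delta$ down to $\gamma$ by walking along the ladders.
The walk can be interrupted at a point that has no ladder, or at a point whose ladder was cut above $\gamma$.
Both obstacles can be removed by adding a few points to each gap of each ladder.
The new ladders may be cut in new places, so we repeat this $\omega$ times.

\subsection{The construction}

\begin{thm}\label{main}
Suppose that $\mu$ is regular and uncountable, and put $S:=E^{\mu^+}_\mu$.
There are a $\mu$-bounded ladder system over $S$ and a map $g:S\rightarrow\omega_1$ such that,
for every regressive map $k$ on $S$, uncountably many $g$-colours are seen at some $\alpha<\mu^+$ modulo $k$.
\end{thm}
\begin{proof}
Suppose not. We recursively define $\mu$-bounded ladder systems $\vec L_n=\langle A^n_\delta\mid\delta\in S\rangle$,
maps $g_n:\mu^+\rightarrow\omega_1$, and regressive maps $k_n$ on $S$.

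Let $\vec L_0$ be any $\mu$-bounded ladder system over $S$.
Partition $S$ into stationary sets $\langle S_i\mid i<\omega_1\rangle$, and let $g_0$ take the value $i$ on $S_i$ and the value $0$ off $S$.

Given $\vec L_n$ and $g_n$, our assumption provides a regressive $k_n$ modulo which every point sees only countably many $g_n$-colours in $\vec L_n$.
We may therefore define $g_{n+1}:\mu^+\rightarrow\omega_1$ by
\begin{equation}\label{eqg}
g_{n+1}(\alpha):=\sup\bigl(\{g_n(\alpha)\}\cup\{g_n(\delta)\mid\delta\in S,\ \alpha\in A^n_\delta\setminus k_n(\delta)\}\bigr).
\end{equation}
Next, attach to each $\beta<\mu^+$ a set $K_n(\beta)\s\beta$ of size less than $\mu$, as follows.

$\br$ If $\beta\in S$, then $K_n(\beta):=\{k_0(\beta),\ldots,k_n(\beta)\}$.

$\br$ If $\beta\notin S$, then $\cf(\beta)<\mu$, and we take $K_n(\beta)$ to be cofinal in $\beta$.

\noindent For each $\delta\in S$, put
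\begin{equation}\label{eqa}
A^{n+1}_\delta:=A^n_\delta\cup\{\alpha<\delta\mid \alpha\in K_n(\min(A^n_\delta\setminus\alpha))\}.
\end{equation}
For $\beta\in A^n_\delta$, each new point below $\beta$ belongs to $K_n(\beta')$ for one of the fewer than $\mu$ many $\beta'\in A^n_\delta\cap(\beta+1)$.
As $\mu$ is regular, $|A^{n+1}_\delta\cap\beta|<\mu$.
Since $A^n_\delta$ is cofinal in $\delta$, it follows that $\otp(A^{n+1}_\delta)\le\mu$. This completes the recursion.

Let $g:=\sup_{n<\omega}g_n$ and $k:=\sup_{n<\omega}k_n$, pointwise.
Then $g$ maps $\mu^+$ into $\omega_1$, and $k$ is regressive because $\mu$ is uncountable.
For each $i<\omega_1$, Fodor's lemma gives an $\epsilon_i<\mu^+$ such that $k(\delta)=\epsilon_i$ for stationarily many $\delta\in S_i$.
Put $\gamma:=\sup_{i<\omega_1}\epsilon_i$, so that $\gamma<\mu^+$. The set
$$B:=\{\delta\in S\mid k(\delta)\le\gamma<\delta\text{ and }g(\delta)>g(\gamma)\}$$
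is nonempty, since it meets $S_i$ for $i:=g(\gamma)+1$. The next claim is therefore a contradiction.

\begin{claim}
$B$ has no least element.
\end{claim}
\begin{proof}
Given $\delta\in B$, let $\beta$ be the least element of $\bigcup_{n<\omega}A^n_\delta$ with $\beta\ge\gamma$, and fix $m$ with $\beta\in A^m_\delta$.
As $\beta<\delta$, it suffices to show that $\beta\in B$.

For all $n\ge m$ we have $\beta\in A^n_\delta$ and $k_n(\delta)\le\gamma\le\beta$, so $g_{n+1}(\beta)\ge g_n(\delta)$ by \eqref{eqg}.
The sequence $\langle g_n(\delta)\mid n<\omega\rangle$ is nondecreasing, and hence $g(\beta)\ge g(\delta)>g(\gamma)$.
In particular $\beta\neq\gamma$, so $\gamma<\beta$.

For all $n\ge m$ we also have $K_n(\beta)\s\gamma$.
Indeed, any $\alpha\in K_n(\beta)\cap[\gamma,\beta)$ would satisfy $\min(A^n_\delta\setminus\alpha)=\beta$,
and would then belong to $A^{n+1}_\delta$ by \eqref{eqa}, contrary to the choice of $\beta$.
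Thus $K_m(\beta)$ is not cofinal in $\beta$, which means that $\beta\in S$.
The same inclusions now say that $k_j(\beta)<\gamma$ for every $j<\omega$. So $k(\beta)\le\gamma$, and $\beta\in B$.
\end{proof}
This proves the theorem.
\end{proof}

\section{The topological spaces}\label{sec3}

The link with topology is the easy direction of a known characterisation (compare \cite[Claim~1]{BEGPS}). We include its proof.

\begin{lemma}\label{finite}
Suppose that $\vec L=\langle A_\delta\mid\delta\in S\rangle$ is a ladder system and $X_{\vec L}$ is countably metacompact.
For every function $g$ on $S$ with countable range, there is a regressive map $k$ on $S$ modulo which every point sees only finitely many $g$-colours.
\end{lemma}
\begin{proof}
We may assume that $g:S\rightarrow\omega$.
The sets $D_n:=\{(\delta,1)\mid g(\delta)\ge n\}$ are closed and decreasing, with empty intersection.
Fix decreasing open sets $U_n\supseteq D_n$ with empty intersection.
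For each $\delta\in S$, choose $k(\delta)<\delta$ such that $(A_\delta\setminus k(\delta))\times\{0\}\s U_{g(\delta)}$.
Given $\alpha$, pick $n$ with $(\alpha,0)\notin U_n$. Every colour seen at $\alpha$ modulo $k$ is then less than $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Take the ladder system and the colouring of Theorem~\ref{main}.
Extend them arbitrarily to a $\mu$-bounded ladder system $\vec L=\langle A_\delta\mid\delta\in E^\kappa_\mu\rangle$ and a map $g:E^\kappa_\mu\rightarrow\omega_1$.
For distinct $\gamma,\delta\in E^\kappa_\mu$, the set $A_\delta\cap\gamma$ is bounded in $\gamma$: either $\delta<\gamma$, or this set has size less than $\mu$.
So the basic neighbourhoods are clopen. Points are closed as well, and hence $X_{\vec L}$ is Hausdorff and regular.

Suppose that $X_{\vec L}$ is countably metacompact.
For each $i<\omega_1$, apply Lemma~\ref{finite} to $g_i(\delta):=\min\{g(\delta),i\}$, obtaining a regressive map $k_i$.
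Since $\mu>\aleph_1$, the map $k:=\sup_{i<\omega_1}k_i$ is regressive.
By Theorem~\ref{main}, applied to the restriction of $k$ to $E^{\mu^+}_\mu$, some $\alpha$ sees uncountably many $g$-colours modulo $k$.
Pick $i<\omega_1$ above infinitely many of them.
As $k_i\le k$, the point $\alpha$ sees infinitely many $g_i$-colours modulo $k_i$, contradicting the choice of $k_i$.
\end{proof}

This also completes the proof of Theorem~\ref{thma}.
The following supplement shows that its conclusion in fact holds for every regular uncountable $\mu<\beth_\omega$.
Here $\mathfrak b$ is the bounding number.
It is a regular cardinal with $\aleph_1\le\mathfrak b\le2^{\aleph_0}$,
and there is a sequence $\langle b_i\mid i<\mathfrak b\rangle$ in ${}^\omega\omega$ that is increasing and unbounded under eventual domination.

\begin{cor}\label{omega1}
For every regular $\kappa\ge\max\{\aleph_2,\mathfrak b\}$, there is an $\omega_1$-bounded ladder system $\vec L$ over $E^\kappa_{\omega_1}$ such that $X_{\vec L}$ is not countably metacompact.
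\end{cor}
\begin{proof}
We first find an $\omega_1$-bounded $\vec L$ and a map $g:E^\kappa_{\omega_1}\rightarrow\mathfrak b$ such that,
modulo any regressive $k$, some point sees a set of $g$-colours that is unbounded in $\mathfrak b$.

$\br$ If $\mathfrak b=\aleph_1$, extend the objects of Theorem~\ref{main} as before.

$\br$ If $\mathfrak b>\aleph_1$, take any $\omega_1$-bounded $\vec L$, and any $g$ with $g(\delta)=\delta$ for $\delta\in E^{\mathfrak b}_{\omega_1}$.
Given $k$, apply Fodor's lemma to $\delta\mapsto\min(A_\delta\setminus k(\delta))$ on $E^{\mathfrak b}_{\omega_1}$.

Suppose that $X_{\vec L}$ is countably metacompact.
For each $n<\omega$, let $k_n$ be given by Lemma~\ref{finite} for the map $\delta\mapsto b_{g(\delta)}(n)$.
Modulo the regressive map $\sup_{n<\omega}k_n$, some point sees an unbounded set $I\s\mathfrak b$ of $g$-colours.
By the choice of $k_n$, the set $\{b_i(n)\mid i\in I\}$ is finite for every $n$.
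So one function dominates all $b_i$ with $i\in I$, and therefore eventually dominates the whole sequence. This is a contradiction.
\end{proof}

Corollary~\ref{omega1} gives an example over $\aleph_2$ whenever $\mathfrak b\le\aleph_2$. Our argument leaves the other case open.

\begin{q}
Does $\zfc$ prove that some $\omega_1$-bounded ladder system over $E^{\omega_2}_{\omega_1}$ has a space that is not countably metacompact?
\end{q}

\end{document}
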